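# Beyond the Euler totient: generating irreducible subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palcoux proved that an irreducible subfactor is generated by one minimal 2-box projection if its Euler totient is nonzero. He later proved the same conclusion when its biprojection lattice is distributive. We give one combinatorial criterion that strictly contains both theorems. It applies to any number of generators, is quantitative, and has a sharp threshold. We also give necessary and sufficient forms of the totient criterion. Finally, we show that the proposed golden-ratio bound for Boolean lattices holds for the true count of generators but fails for the totient, and we disprove the subfactor version of Brown's problem.

## 1. Introduction

### Setting

Let $N\subseteq M$ be an irreducible finite-index II$_1$ subfactor with planar algebra $\mathcal P$. The 2-box space $\mathcal P_{2,+}=N'\cap M_1$ is the algebra of $N$-$N$-bimodule endomorphisms of $L^2M$, and $\operatorname{tr}$ is its normalized trace.

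The biprojections are the Jones projections of the intermediate subfactors [Bi]. They form a finite lattice $[e_1,\mathrm{id}]$ [Wa], with Möbius function $\mu$. We write $a,b,c$ for the biprojections of $A,B,C$, and $|b:a|=[B:A]$. The *index* of a coatom $c$ is $|\mathrm{id}:c|$.

A family of projections *generates* if no coatom dominates all of them. We call $\mathcal P$ *$k$-generated* if some $k$ minimal projections generate, repetitions being allowed. For $k=1$ this is Palcoux's *w-cyclic*. Following Hall [Ha], put
$$\varphi_k(a,b)=\sum_{x\in[a,b]}\mu(x,b)\,|x:a|^k .$$
The Euler totient is $\varphi(\mathcal P)=\varphi_1(e_1,\mathrm{id})$.

Call the minimal central projections of $\mathcal P_{2,+}$ *types*, and give a type $p$ probability $\operatorname{tr}(p)$. Let $\Pr_k(N\subseteq M)$ be the probability that $k$ independent types generate. A complex vector space is not a finite union of proper subspaces, so each type dominates a minimal projection lying under exactly the same biprojections [P1, Prop. 3.5]. Hence $\mathcal P$ is $k$-generated if and only if $\Pr_k>0$.

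### Previous results

To my knowledge, the best general criteria for w-cyclicity are the following three, all due to Palcoux.

* **(I)** $\varphi(\mathcal P)\ne0$. This is the main theorem of [P1].
* **(II)** The top interval $[\bigwedge\text{coatoms},\mathrm{id}]$ is Boolean [P2, Thm. 5.9]. This extends Ore's theorem and covers all distributive lattices.
* **(III)** The reciprocals of the indices of the coatoms sum to at most $1$ [P3, Prop. 5.2].

Exact criteria were known when all biprojections are central, and at depth 2 [P1, Prop. 6.1, Cor. 8.5]. For groups, Pálfy [Pá] proved that Palcoux's Boolean-lattice condition for a faithful irreducible representation is also necessary. Categorical analogues of (I) and (II) are proposed in [GP].

For a Boolean lattice of rank $n$, [P1, Rem. 6.3] asks whether $\varphi(\mathcal P)\ge\gamma^{n-1}$, where $\gamma=(1+\sqrt5)/2$. For intervals of groups, [BP] asks for the bound $2^{n-1}$. That bound is proved for several families in [LMPS].

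### New results

For $a\le a'$, say that the step from $a$ to $a'$ *loses* the coatoms that lie above $a$ but not above $a'$. Put $\beta(a)=\sum_{x\ge a}\max(\mu(x,\mathrm{id}),0)$.

**Theorem A.** *Let $k\ge1$, and let $e_1=a_0\le\dots\le a_m=a$ be biprojections with $\varphi_k(a,\mathrm{id})\neq0$. Let $r_i$ be the number of coatoms lost at step $i$. Suppose that for each $i$, either*

* *$r_i<2^k$, or*
* *$r_i=2^k$ and some coatom lost at step $i$ has index different from $2$.*

*Then $\mathcal P$ is $k$-generated. Moreover,*
$$\Pr\nolimits_k(N\subseteq M)\ \ge\ \frac{|\varphi_k(a,\mathrm{id})|}{\beta(a)\,|\mathrm{id}:a|^k}\ \prod_{i=1}^m\Big(1-\frac{r_i}{2^k}\Big).$$

The hypothesis involves only the lattice and its indices. Criterion (I) is the case $k=1$, $m=0$. Criterion (II) follows from the opposite extreme, $a=\mathrm{id}$, which gives more.

**Corollary.**

1. *If the top interval is join-semidistributive or meet-semidistributive, with $n$ coatoms, then $\Pr_1\ge2^{-n}$. In particular $\mathcal P$ is w-cyclic.*
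2. *If the biprojection lattice is the face lattice of a square, then $\mathcal P$ is w-cyclic.*

Part 2 is the first non-Boolean case of the w-cyclicity assertion in [P1, Conj. 6.5]. Section 7 gives a subfactor of index 18 to which Theorem A applies, while (I), (II) and (III) all fail.

The threshold in Theorem A is sharp. In $R\subseteq R\rtimes C_2^{k+1}$, let $a$ correspond to a subgroup of order 2. The step from $e_1$ to $a$ loses exactly $2^k$ coatoms, all of index 2, and $\varphi_k(a,\mathrm{id})\ne0$. Yet this subfactor is not $k$-generated. For $k=1$, the group $C_3^2$ shows that three lost coatoms cannot be allowed, even if none has index 2.

No criterion involving only the lattice and indices can be necessary and sufficient. Indeed, $C_8\times C_2$ and the modular group of order 16 have isomorphic subgroup lattices with the same indices, and only the latter has a faithful irreducible representation. So an exact criterion needs more data.

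For a type $p$, let $m_p(b)$ be the rank of $bp$ in the matrix block of $p$. Let $d_p$ be $[M:N]$ times the trace of a minimal projection under $p$. Define
$$\Phi_k(t)=\sum_b\mu(b,\mathrm{id})\Big(\sum_p d_p\,\frac{t^{m_p(b)}-1}{t-1}\Big)^k\in\mathbb R[t].$$
Then $\Phi_1(1)=\varphi(\mathcal P)$.

Say that $\mathcal P$ has *property (Z)* if the smallest biprojection above any central projection is central. This holds at depth 2 [P1, §8] and whenever $\mathcal P_{2,+}$ is abelian. Call $b$ *core-free* if $\mathrm{id}$ is the only central biprojection above $b$.

**Theorem B.**

1. *Any $\mathcal P$ is $k$-generated if and only if $\Phi_k$ is not the zero polynomial.*
2. *Under (Z), $\mathcal P$ is $k$-generated if and only if $\varphi_k(e_1,b)\neq0$ for some core-free $b$.*
3. *Under (Z), if $\mathcal P$ is not w-cyclic, there is a biprojection $d$, lying under at least three coatoms, such that $|b:d|$ is an integer for all $b\ge d$. So, under (Z), $\mathcal P$ is w-cyclic whenever at most two coatoms have rational index.*

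Applied to $R^G\subseteq R$, part 2 says that $G$ has a faithful representation with at most $k$ irreducible constituents if and only if
$$\sum_{K\in[H,G]}\mu(H,K)|G:K|^k\neq0$$
for some core-free subgroup $H$. The case $k=1$ answers [P1, Question 7.16].

The true weighted count of generators is $\psi(\mathcal P)=[M:N]\Pr_1$. It equals $\varphi(\mathcal P)$ when all biprojections are central [P1, Prop. 6.1].

**Theorem C.** *If the biprojection lattice is Boolean of rank $n\ge1$, then $\psi(\mathcal P)\ge\gamma^{n-1}$. If moreover all indices $|b:a|$ are integers, then $\psi(\mathcal P)\ge2^{n-1}$.*

Both bounds are attained by the product examples in [P1, Rem. 6.3] and [BP].

**Theorem D.**

1. *There is a Boolean interval $[H,G]$ of finite groups with $\varphi(\mathcal P(R^G\subseteq R^H))<0$.*
2. *There is a subfactor $R^G\subseteq R^H$ of index $45000$ with $\sum_b\mu(b,\mathrm{id})|\mathrm{id}:b|=0$.*

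Part 1 refutes the proposed lower bounds for $\varphi(\mathcal P)$ and for the dual Euler totient of a Boolean interval. It also answers [BP, Question 1.8] negatively: if the coset poset were Cohen–Macaulay, this totient would be a Betti number. Part 2 disproves [P1, Conj. 6.4].

I do not settle Brown's original problem, the nonvanishing of $\varphi$ on Boolean lattices, or the general Eulerian conjecture.

### Standard facts

Let $J$ be the canonical conjugation of $L^2M$. Let $E_A$ be the trace-preserving expectation onto $A$, and let $A_1=(JAJ)'\subseteq M_1$ be the basic construction of $A\subseteq M$. Projections in $C'\cap A_1$ correspond to $C$-$A$-sub-bimodules of $L^2M$. An overline denotes closed linear span. We use the following facts (see [JS, PP]).

* The meet of biprojections is their meet as projections.
* By irreducibility, the $N$-central vectors of $L^2M$ are the multiples of $\hat1$.
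* By extremality, a projection $g\in\mathcal P_{2,+}$ satisfies $\operatorname{tr}(JgJ)=\operatorname{tr}(g)$. If $g\in C'$, its range has left $C$-dimension $\operatorname{tr}(g)/\operatorname{tr}(c)$.
* The Pimsner–Popa inequality: for II$_1$ factors $P\subseteq Q$ and positive $x\in Q$, we have $E_P(x)\ge[Q:P]^{-1}x$.

## 2. Möbius sums

The first lemma is a form of Weisner's theorem.

**Lemma 1.** *Let $c<b$, and let $F$ be a function on $[e_1,b]$ with $F(x)=F(x\wedge c)$. Then $\sum_{x\le b}\mu(x,b)F(x)=0$.*

*Proof.* By Möbius inversion on $[e_1,c]$, write $F(x)=\sum_{w\le x\wedge c}h(w)$. The sum becomes $\sum_{w\le c}h(w)\sum_{x\in[w,b]}\mu(x,b)$. Each inner sum vanishes because $w<b$. ∎

For a tuple of types $\mathbf p=(p_1,\dots,p_k)$, put
$$S_b(\mathbf p)=\sum_{x\le b}\mu(x,b)\prod_i\operatorname{tr}(xp_i).$$
Then
$$\varphi_k(e_1,b)=[M:N]^k\sum_{\mathbf p}S_b(\mathbf p).\tag{1}$$
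If $p_i\le c$, then $xp_i=(x\wedge c)p_i$, since $p_i$ is central. Lemma 1, applied to $c\wedge b$, therefore gives
$$S_b(\mathbf p)=0\quad\text{if all $p_i$ lie under a biprojection }c\not\ge b.\tag{2}$$

**Proposition 2.** $|\varphi_k(e_1,\mathrm{id})|\le\beta(e_1)\,[M:N]^k\Pr_k(N\subseteq M)$.

*Proof.* Assume $N\ne M$, the other case being trivial. By (2), only generating tuples contribute to (1) for $b=\mathrm{id}$. The positive values of $\mu(\cdot,\mathrm{id})$ sum to $\beta(e_1)$, and the negative values sum to $-\beta(e_1)$. Hence $|S_{\mathrm{id}}(\mathbf p)|\le\beta(e_1)\prod_i\operatorname{tr}(p_i)$. Sum over the generating tuples. ∎

**Proof of Theorem B(1).** Expanding the $k$-th power gives
$$\Phi_k(t)=\sum_{\mathbf p}d_{p_1}\cdots d_{p_k}\sum_b\mu(b,\mathrm{id})\prod_i\frac{t^{m_{p_i}(b)}-1}{t-1}.$$
If $\mathbf p$ does not generate, the inner sum vanishes by Lemma 1.

If $\mathbf p$ generates, every $b<\mathrm{id}$ has $m_{p_i}(b)<m_{p_i}(\mathrm{id})$ for some $i$. The term $b=\mathrm{id}$ then has strictly the largest degree, so the inner sum is monic. A nonempty positive combination of monic polynomials is nonzero. ∎

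**Proof of Theorem B(2).** Under (Z), a non-generating tuple lies under a proper central biprojection. So if $b$ is core-free, (2) shows that only generating tuples contribute to (1). This proves sufficiency.

Conversely, suppose a generating tuple exists. Choose $b$ minimal such that $bp_1,\dots,bp_k$ are all nonzero for some generating tuple $\mathbf p$. A central biprojection $c\ge b$ has $cp_i\ne0$, hence $c\ge p_i$, for every $i$. Thus $c=\mathrm{id}$, and $b$ is core-free.

By minimality, every generating tuple $\mathbf p'$ satisfies $S_b(\mathbf p')=\prod_i\operatorname{tr}(bp'_i)\ge0$. The inequality is strict for $\mathbf p$. Hence $\varphi_k(e_1,b)>0$. ∎

## 3. A bound of one half, and its equality case

If $A,C$ are subgroups with $A\not\subseteq C$, then $C$ contains at most half of any coset of $A$. We need a subfactor version with no commutation hypothesis. Put
$$\lambda(a,c)=\operatorname{tr}(ac)/\operatorname{tr}(a).$$
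Bakshi [Ba] identified this number with the Pimsner–Popa constant of the pair. Part (i) below is a form of Landau's theorem (see [GJ]).

**Lemma 3.** *Let $f$ be the projection onto $\overline{CA}$.*

*(i) For every projection $e\in N'\cap A_1$, we have $\operatorname{tr}(ec)=\lambda(a,c)\operatorname{tr}(ef)$. In particular, $\operatorname{tr}(ec)\le\lambda(a,c)\operatorname{tr}(e)$ and $\dim_C\overline{CA}=1/\lambda(a,c)$.*

*(ii) Every nonzero $C$-$N$-sub-bimodule of $L^2M$ has left $C$-dimension at least $1$.*

*(iii) If $a\not\le c$, then $\lambda(a,c)\le\frac12$.*

*Proof.* (i) Let $x$ be the trace-preserving conditional expectation of $c$ onto $A_1$. Since $c\le f\in A_1$, we have $x=fxf$. The operator $x$ commutes with the left action of $C$ and the right action of $A$. So $x\hat1$ is $N$-central, say $x\hat1=\lambda\hat1$, and it follows that $x=\lambda f$.

Thus $\operatorname{tr}(ec)=\operatorname{tr}(ex)=\lambda\operatorname{tr}(ef)$. Taking $e=a\le f$ gives $\lambda=\lambda(a,c)$. Taking $e=1$ gives the dimension formula.

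(ii) Let $g\in C'\cap M_1$ be a nonzero projection, and put $g'=JgJ\in N'\cap C_1$. Then $E_M(g')\in N'\cap M$, so $E_M(g')=\operatorname{tr}(g)1$. The Pimsner–Popa inequality for $M\subseteq C_1$ gives $\operatorname{tr}(g)1\ge[M:C]^{-1}g'$. Hence $\operatorname{tr}(g)\ge\operatorname{tr}(c)$.

(iii) The bimodule $\overline{CA}\ominus L^2C$ is nonzero. By (ii), $\dim_C\overline{CA}\ge2$. ∎

Equality forces index 2. This is in the spirit of Scorza's theorem on groups covered by three subgroups.

**Lemma 4.** *Let $e\in A'\cap A_1$ be a nonzero projection with $JeJ=e$, such that $a$ and $e$ together generate. If $a\not\le c$ and $\operatorname{tr}(e\wedge c)\ge\frac12\operatorname{tr}(e)$, then $[M:C]=2$.*

*Proof.* Put $y=e\wedge c$, and let $U$ and $Y$ be the ranges of $e$ and $y$. Both are $J$-invariant.

*Step 1: $ce=ec=y$ and $U=\overline{YA}$.* We have $y\le ece$, and Lemma 3 gives $\operatorname{tr}(ece)\le\frac12\operatorname{tr}(e)\le\operatorname{tr}(y)$. So $ece=y$, whence $ce=ec=y$.

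Let $e'\le e$ be the projection onto $\overline{YA}$. By Lemma 3 again,
$$\tfrac12\operatorname{tr}(e)=\operatorname{tr}(y)\le\operatorname{tr}(e'c)\le\tfrac12\operatorname{tr}(e').$$
So $e'=e$.

*Step 2: the stabilizer of $U$.* Let $B=M\cap\{e\}'$. This is an intermediate subfactor containing $A$. Since $JeJ=e$, the space $U$ is a $B$-$B$-bimodule.

For $x\in B$ and $\eta\in Y$, we have $E_C(x)\eta=c(x\eta)\in cU=Y$. Left and right multiplications commute, so $E_C(x)$ preserves $\overline{YA}=U$. The same holds for $x^*$, and therefore $E_C(B)\subseteq B$.

Put $D=B\cap C$. We have shown that $cb$ is the Jones projection of $D$, so $\lambda(b,c)=[B:D]^{-1}$. Lemma 3(i), applied to $B$, gives $\lambda(b,c)\ge\frac12$. Since $B\not\subseteq C$, we conclude that $[B:D]=2$.

*Step 3.* By Goldman's theorem on index 2, $B=D+Du$, where $u$ is a self-adjoint unitary normalizing $D$ with $E_D(u)=0$. Then $E_C(u)=0$, so $Yu\perp L^2C$. Hence $U=\overline{YB}=Y\oplus Yu$. Applying $J$ gives $U=Y\oplus uY$. Both sums are orthogonal, so $uYu=Y$.

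Consequently $Y\subseteq L^2C_0$, where $C_0=C\cap uCu\supseteq D$. Since $u$ normalizes $C_0$ and $E_{C_0}(u)=0$, the set $K=C_0+C_0u$ is an intermediate subfactor. It contains $A$, and $L^2K\supseteq U$. So $K=M$ and $[M:C_0]=2$. As $C_0\subseteq C\ne M$, we get $[M:C]=2$. ∎

## 4. Lifting generators

The next result is modelled on Gaschütz's lifting of generators from a quotient group, but it needs no normality. Its qualitative case $k=|\Lambda|=1$ is essentially the induction step in [P2].

**Proposition 5.** *Let $\Lambda$ be the set of coatoms not above $a$. Then*
$$\Pr\nolimits_k(N\subseteq M)\ge\Big(1-\sum_{c\in\Lambda}\lambda(a,c)^k\Big)\Pr\nolimits_k(A\subseteq M).\tag{3}$$
*Suppose moreover that $|\Lambda|=2^k$, that $A\subseteq M$ is $k$-generated, and that $N\subseteq M$ is not. Then every member of $\Lambda$ has index $2$.*

*Proof.* Let $q$ range over the types of $A\subseteq M$. These are the minimal central projections of $A'\cap A_1\subseteq\mathcal P_{2,+}$. Let $p$ range over the types of $N\subseteq M$.

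Give the pair $(q,p)$ probability $\operatorname{tr}(qp)$. The trace of $M_1$ restricts to that of $A_1$, so the marginals are the two distributions on types. Draw $k$ independent pairs $(q_i,p_i)$.

We claim that if $qp\ne0$, $c\ge a$ and $p\le c$, then $q\le c$. The range of $q$ is a sum of mutually isomorphic irreducible $A$-$A$-bimodules $W$. Since $qp\ne0$, each $W$ contains an $N$-$N$-bimodule of type $p$, and that bimodule lies in $L^2C$. So $W\cap L^2C$ is a nonzero $A$-$A$-sub-bimodule of $W$. It therefore equals $W$, which proves the claim.

Now condition on a tuple $(q_i)$ that generates $A\subseteq M$. By the claim, $(p_i)$ lies under no coatom above $a$. For $c\in\Lambda$, let $z_c$ be the sum of the types $p\le c$. By Lemma 3, the conditional probability that $p_i\le c$ is
$$\frac{\operatorname{tr}(q_iz_c)}{\operatorname{tr}(q_i)}\le\frac{\operatorname{tr}(q_ic)}{\operatorname{tr}(q_i)}\le\lambda(a,c)\le\frac12.\tag{4}$$
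Conditional independence and a union bound over $\Lambda$ give (3).

Under the further hypotheses, the conditional probability of failure is $1$. Since $|\Lambda|=2^k$, equality must hold throughout (4), for every $c\in\Lambda$, every generating tuple $(q_i)$ and every $i$.

Let $e$ be the sum of all types $q$ that occur in a generating $k$-tuple. Conjugation by $J$ permutes the types and fixes every biprojection, so $JeJ=e$. The projections $a$ and $e$ generate. For $c\in\Lambda$,
$$\operatorname{tr}(e\wedge c)\ge\operatorname{tr}(ez_c)=\tfrac12\operatorname{tr}(e).$$
Lemma 4 now applies. ∎

**Proof of Theorem A.** Proposition 2, applied to $A\subseteq M$, gives
$$\Pr\nolimits_k(A\subseteq M)\ge\frac{|\varphi_k(a,\mathrm{id})|}{\beta(a)|\mathrm{id}:a|^k}>0.$$
Apply Proposition 5 to $A_{i-1}\subseteq A_i\subseteq M$ for $i=m,\dots,1$. By (3) and Lemma 3(iii),
$$\Pr\nolimits_k(A_{i-1}\subseteq M)\ge(1-r_i2^{-k})\Pr\nolimits_k(A_i\subseteq M).$$
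This gives the stated bound, and it preserves positivity when $r_i<2^k$. When $r_i=2^k$, the second assertion of Proposition 5 preserves positivity. ∎

**Lemma 6.** *If two distinct atoms have index $2$ over $e_1$, a third atom lies under their join. Dually, if two distinct coatoms have index $2$, a third coatom lies above their meet.*

*Proof.* By Goldman's theorem, the index-2 extensions of $N$ in $M$ correspond to the involutions of the finite Weyl group $\mathcal N_M(N)/\mathcal U(N)$. Two distinct involutions generate a dihedral group, which contains a third. For the dual statement, apply this to $M\subseteq M_1$. ∎

**Proof of the Corollary.** We take $k=1$ and end the chain at $\mathrm{id}$, where $\varphi_1(\mathrm{id},\mathrm{id})=\beta(\mathrm{id})=1$.

(1) The step from $e_1$ to the meet of all coatoms loses nothing. Each coatom is lost exactly once along a chain ending at $\mathrm{id}$. So it suffices, for each $a<\mathrm{id}$ in the top interval, to find $a'>a$ losing at most one coatom.

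Meet-semidistributivity means that $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$. In this case let $a'$ cover $a$. If distinct coatoms $c,c'$ were lost, then $a'\wedge c=a'\wedge c'=a$. This gives $a'=a'\wedge(c\vee c')=a$, a contradiction.

In the join-semidistributive case, let $c_1,\dots,c_s$ be the coatoms above $a$. Put $a'=c_2\wedge\dots\wedge c_s$, with $a'=\mathrm{id}$ if $s=1$. Since $c_1\vee c_j=\mathrm{id}$ for all $j>1$, we have $c_1\vee a'=\mathrm{id}$. So exactly $c_1$ is lost.

(2) Take the chain $e_1<v<\mathrm{id}$, where $v$ is a vertex. Each step loses two adjacent edges, and no third edge contains their common vertex. By Lemma 6, they do not both have index 2. ∎

## 5. Proof of Theorem B(3)

The argument adapts B. H. Neumann's coset-covering method [Ne].

By (Z), every type lies under a proper central biprojection. Choose an inclusion-minimal family $c_1,\dots,c_n$ of proper central biprojections such that each type lies under one of them. Then $\prod_j(1-c_j)=0$. Put $c_I=\prod_{j\in I}c_j$ and $d=c_1\cdots c_n$.

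Enlarge each $c_j$ to a coatom. The ranges of these coatoms span $L^2M$. Two coatoms span a subspace of trace at most $\frac12+\frac12-\operatorname{tr}(e_1)<1$. So at least three coatoms lie above $d$.

We prove $|b:d|\in\mathbb Z$ by induction on $b\ge d$. Let $b>d$, and renumber so that $b\not\le c_1$. By minimality of the family, some type $p$ has $pc_j=0$ for all $j\ne1$. Choose a minimal projection $e$ of $N'\cap B_1$ with $ep\ne0$.

If $c_j\ge b$, then $c_j\in N'\cap B_1$, so $ec_j$ is $0$ or $e$. Since $j\neq1$, we have $ec_jp=0\neq ep$, and hence $ec_j=0$. Thus $b\wedge c_I<b$ whenever $I\neq\emptyset$ and $ec_I\ne0$.

Suppose $ec_I\ne0$, and let $f\in N'\cap B_1$ be the projection onto $\overline{C_IB}$. Then $e\wedge f\ge ec_I\ne0$, so $e\le f$ by minimality of $e$. Lemma 3(i) gives
$$\operatorname{tr}(ec_I)=\operatorname{tr}(e)/|b:b\wedge c_I|.$$
Expand $\operatorname{tr}\big(e\prod_j(1-c_j)\big)=0$ and multiply by $|b:d|/\operatorname{tr}(e)$. This yields
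$$|b:d|=\sum_{I\ne\emptyset,\ ec_I\ne0}(-1)^{|I|-1}\,|b\wedge c_I:d|,$$
which is an integer by induction.

Finally, every coatom $c\ge d$ has rational index $|\mathrm{id}:d|/|c:d|$. ∎

## 6. Proof of Theorem C

We use induction on $n$. If $n=1$, every type except $e_1$ generates, so $\psi=[M:N]-1\ge1$.

Let $n\ge2$. By Lemma 6, some atom $a$ has $s=|a:e_1|>2$. Let $c$ be its complement. Then $c$ is the only coatom not above $a$, and $a$ is the only atom not under $c$. With $\lambda=\lambda(a,c)$, inequality (3) gives
$$\psi(N\subseteq M)\ge s(1-\lambda)\,\psi(A\subseteq M).$$
It suffices to show that $s(1-\lambda)\ge\gamma$, and that $s(1-\lambda)\ge2$ when $s$ is an integer.

We always have $s(1-\lambda)\ge s/2$. By Jones's index theorem and the inequality $4\cos^2(\pi/7)>2\gamma$, only $s=\gamma^2$ and $s=3$ remain. We show that $\lambda=1/s$ in both cases. Then $s(1-\lambda)=s-1$ equals $\gamma$ or $2$, as required.

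Let $X$ be the irreducible $C$-$N$-bimodule $L^2C$. Multiplication gives a decomposition of $C$-$A$-bimodules
$$X\otimes_NL^2A\cong\overline{CA}\oplus Z,\qquad\dim_CZ=s-1/\lambda .$$
Suppose $Z\neq0$. By Frobenius reciprocity, $Z$ contains $X$ as a $C$-$N$-bimodule. So $s\ge1+1/\lambda\ge3$. This forces $s=3$, $\lambda=\frac12$ and $Z\cong X$.

The $C$-$N$-bimodule $W=\overline{CA}\ominus L^2C$ now has left dimension 1, so it is irreducible by Lemma 3(ii). It has no nonzero $N$-central vector, so $W\not\cong X$. Write $L^2A=1\oplus\rho$ as an $N$-$N$-bimodule, and denote $\otimes_N$ by juxtaposition. We obtain
$$X\rho\cong X\oplus W.$$

A subfactor of index 3 has principal graph $D_4$ or $A_5$ [JS].

* For $D_4$, we have $\rho=g\oplus g^2$ with $g^3=1$. One of $Xg$ and $Xg^2$ is isomorphic to $X$, and hence both are. This contradicts $W\not\cong X$.

* For $A_5$, the bimodule $\rho$ is self-dual, with $\rho^2=1\oplus\varepsilon\oplus\rho$, $\rho\varepsilon=\rho$ and $\varepsilon^2=1$. Then
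$$2=\dim\operatorname{End}(X\rho)=\dim\operatorname{Hom}(X,X\rho^2)=2+\dim\operatorname{Hom}(X,X\varepsilon).$$
So $X\varepsilon\not\cong X$. But $X\varepsilon\subseteq X\rho\varepsilon=X\rho$, so $W\cong X\varepsilon$. Thus $W$ contains $\varepsilon$ as an $N$-$N$-bimodule. This copy has the form $\overline{Nu}$, for a unitary $u\in M$ normalizing $N$ with $u^2\in N$. Then $N+Nu$ is an atom of index 2 not contained in $C$, a contradiction.

Hence $Z=0$ and $\lambda=1/s$. ∎

## 7. Examples, and proof of Theorem D

Let a finite group $G$ act outerly on the hyperfinite factor $R$. The biprojection lattice of $R^G\subseteq R^H$ is the reverse of $[H,G]$. The biprojection $b$ attached to $K$ has $|\mathrm{id}:b|=|K:H|$. The totient is
$$\hat\varphi(H,G)=\sum_K\mu(H,K)|G:K|.$$

**Lemma 7.** *Let a finite group $D$ act on a finite set $\Omega$, and let $s:\Omega\to\{3,4,\dots\}$ be $D$-invariant. Put*
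$$G=\Big(\prod_{x\in\Omega}S_{s(x)}\Big)\rtimes D,\qquad H=\prod_{x\in\Omega}S_{s(x)-1}.$$
*The members of $[H,G]$ are the groups*
$$K(\Sigma,E)=\Big(\prod_{x\in\Sigma}S_{s(x)}\times\prod_{x\notin\Sigma}S_{s(x)-1}\Big)\rtimes E,$$
*where $E\le D$ and $\Sigma\subseteq\Omega$ is $E$-invariant. Moreover, $\mu(H,K(\Sigma,E))=(-1)^{|\Sigma/E|}\mu(1,E)$.*

*Proof.* Let $K\in[H,G]$, and let $\Sigma$ be the set of $x$ whose full factor lies in $K$. If $(g_x)d\in K$, then $K$ contains both $S_{s(x)-1}$ and its conjugate by $g_x$, for each $x$.

The subgroup $S_{s(x)-1}$ is maximal and self-normalizing in $S_{s(x)}$. So $g_x\in S_{s(x)-1}$ for $x\notin\Sigma$. Hence $(g_x)\in K$ and $d\in K$, which proves the first claim.

For the second, sum the proposed values over all $(\Sigma',E')\le(\Sigma,E)$. For fixed $E'$, the sum over $\Sigma'$ vanishes unless $\Sigma=\emptyset$. The remaining sum over $E'$ vanishes unless $E=1$. This is the defining recursion of $\mu$. ∎

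**Theorem A goes beyond (I)–(III).** Let $D=C_2$ act on two points, with $s=3$. So $G=S_3\wr C_2$ and $H=S_2\times S_2$, of index 18. By Lemma 7,
$$\hat\varphi(H,G)=18-6-6-9+2+1=0.$$
The biprojection lattice has six elements and is its own top interval, so that interval is not Boolean. The three coatoms have indices $3,3,2$, whose reciprocals sum to $7/6$. Thus (I), (II) and (III) all fail.

However, the chain $G>S_3\times S_3>S_3\times S_2>H$ loses one coatom at each step. So Theorem A applies.

**Proof of Theorem D(2).** Lemma 7 gives
$$\sum_K\mu(H,K)|K:H|=\sum_{E\le D}\mu(1,E)|E|\,w(E),\qquad w(E)=\prod_{O\in\Omega/E}\big(1-s(O)^{|O|}\big).$$

Let $D$ be dihedral of order 8, with centre $Z$ and Klein four-subgroups $V,V'$. Take $\Omega=D/V'\sqcup D/V\sqcup D/V$, with $s=3,5,5$ on the three orbits. Then $|G:H|=8\cdot3^2\cdot5^4=45000$.

The value $\mu(1,E)$ is $1$ for $E=1$, $-1$ for $|E|=2$, $2$ for $E=V,V'$, and $0$ otherwise. The contributions are:

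| Subgroups $E$ | $\sum\mu(1,E)\lvert E\rvert$ | $w(E)$ |
|---|---|---|
| $E\le Z$ | $1-2=-1$ | $(1-3)^2(1-5)^4=1024$ |
| $E\le V$, $E\not\le Z$ | $-2-2+8=4$ | $(1-9)(1-5)^4=-2048$ |
| $E\le V'$, $E\not\le Z$ | $-2-2+8=4$ | $(1-3)^2(1-25)^2=2304$ |

The total is $-1024-8192+9216=0$. ∎

**Proof of Theorem D(1).** We use Kurzweil's construction [Ku]. Let $T$ be the simple group of order 60, and let $L=S_3^n$ act on $\Omega=\{1,2,3\}^n$. Put $G=T^\Omega\rtimes L$ and $H=\Delta\times L$, where $\Delta$ is the group of constant functions.

Overgroups of $H$ correspond to $L$-invariant subgroups of $T^\Omega$ containing $\Delta$. By Scott's lemma [Sc], a subdirect subgroup of $T^\Omega$ is a product of full diagonal subgroups. If it contains $\Delta$, these diagonals are untwisted, so it consists of all functions constant on the blocks of a partition. Thus overgroups of $H$ correspond to $L$-invariant equivalence relations on $\Omega$.

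Consider such a relation, and suppose $x\sim y$ with $x_i\neq y_i$. Apply the transposition in coordinate $i$ that fixes $x_i$. It shows that $y$ is equivalent to a different point agreeing with $y$ outside coordinate $i$. By invariance, any two points differing only in coordinate $i$ are equivalent.

So the invariant relations are exactly "agree in the coordinates in $I$", for $I\subseteq\{1,\dots,n\}$. Hence $[H,G]$ is Boolean of rank $n$, with $|K_I:H|=60^{3^{|I|}-1}$. Therefore
$$\frac{\hat\varphi(H,G)}{|G:H|}=\sum_{j=0}^n(-1)^j\alpha_j,\qquad\alpha_j=\binom nj60^{1-3^j}.$$

Take $n=3601$. For $1\le j<n$,
$$\frac{\alpha_{j+1}}{\alpha_j}=\frac{n-j}{j+1}\,60^{-2\cdot3^j}<1 .$$
Also $\binom{3601}{2}=6481800<60^4$. So the alternating sum is at most
$$\alpha_0-\alpha_1+\alpha_2=-60^{-2}+\binom{3601}{2}60^{-8}<-60^{-2}+60^{-4}<0.\qquad∎$$
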